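\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\WL}{\mathrm{WL}}
\newcommand{\WBB}{\mathrm{WBB}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{How local can a high-dimensional space-filling curve be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A space-filling curve preserves locality well if each of its sections has a small diameter for its volume. No section can do better than a ball, and the familiar curves do worse by a factor that is exponential in the dimension $d$. We determine how close an arbitrary curve can come: the optimal factor is $\exp(d^{1/3+o(1)})$.

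More precisely, for large $d$ every measure-preserving curve has a section whose volume is at most $\exp(-d^{1/3}/20)$ times that of a ball with the same diameter. Conversely, there is a measure-preserving curve onto $\R^d$ of which every section fills at least a fraction $\exp(-O(d^{1/3}\ln d))$ of its bounding ball. Hence the best H\"older constant of such a curve is $\sqrt{2d/(\pi e)}\,(1+d^{-2/3+o(1)})$. In the maximum norm, an exponential loss is unavoidable.
\end{abstract}

\section{Introduction}

Space-filling curves put the points of $\R^d$ in a linear order, for example to build a spatial index or to divide a mesh among processors. Such an order is useful if each short stretch of it occupies a compact region. The standard worst-case measure of this property, studied by Gotsman and Lindenbaum~\cite{GL}, is the \emph{dilation}: the largest ratio between the $d$-th power of the distance of two points and the volume that the curve fills between them.

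Considerable effort has gone into finding curves of small Euclidean dilation. In the plane the best known value is $4$, attained by Sierpi\'nski's curve~\cite{HW,NRS}. Haverkort~\cite{Hav} classified all $10\,694\,807$ three-dimensional Hilbert curves and found the best of them. Malykhin and Shchepin~\cite{MS} searched larger families in three and four dimensions. These works compare curves within a family, and the families soon become too large to search. They leave open what is possible among \emph{all} curves as the dimension grows.

There is one obvious obstruction. A ball has the largest volume among sets of a given diameter, so the dilation is at least $2^d/\omega_d\approx(2d/(\pi e))^{d/2}$, where $\omega_d$ is the volume of the unit ball. Hilbert curves have dilation between $d^{d/2}$ and $2^d(d+3)^{d/2}$~\cite{GL}. They miss the volume bound by an exponential factor, and so does every curve that has a cube as a section. To our knowledge, no published construction avoids such a factor. At a single scale, however, it can be avoided: Rogers~\cite{Rog} covered $\R^d$ by equal balls with density $O(d\ln d)$. One might therefore hope for a curve that loses only a polynomial factor.

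\paragraph{Contents of this article}
The truth lies in between, and we locate it up to a logarithm in the exponent:
\begin{itemize}
\item every curve, whatever region it fills, misses the volume bound by a factor of at least $\exp(d^{1/3}/20)$;
\item some curve that fills $\R^d$ misses it by a factor of at most $\exp(O(d^{1/3}\ln d))$, even if its sections are measured by their bounding balls;
\item in the maximum norm, every curve misses the volume bound by an exponential factor.
\end{itemize}

The exponent $1/3$ can be explained as follows. If the loss is $e^w$, then most of each section lies in a spherical shell of relative thickness about $w/d$. It also lies in the shells of all larger sections that contain it. Each time the volume drops by a factor $e^{\Theta(w^2)}$, the centre has moved so far that an older shell cuts off a constant fraction of the current one. This happens about $d/w^2$ times before the radius is halved. Hence $w$ must be at least of order $d/w^2$.

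\paragraph{Related ideas}
A similar balance gives the exponent $1/3$ for the consistent minimal displacement of a branching random walk~\cite{FZ,FHS}. Writing a point as a sum of nearly orthogonal vectors of decreasing length is the idea behind successive refinement of Gaussian sources~\cite{EC,VST}. We control such sums with Spencer's hyperbolic cosine potential~\cite{Spe}, taking random steps orthogonal to dangerous directions in the spirit of Lovett and Meka~\cite{LM}. We correct densities by solving a divergence equation, following Moser~\cite{Mos}. A related problem for finite point sets, in which the order may depend on the set, is the Bollob\'as--Meir problem; see Gordeev~\cite{Gor}.

\medskip
Section~\ref{sec:def} gives the definitions and states the results, and Section~\ref{sec:lower} proves the lower bounds. The construction takes three steps. Section~\ref{sec:random} builds a random curve whose sections lie in small balls. Section~\ref{sec:fill} modifies it so that it fills positive volume. Section~\ref{sec:overlap} removes the overlap. Section~\ref{sec:outlook} discusses what remains open.

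\section{Measuring locality}\label{sec:def}

\subsection{Definitions and results}

A \emph{curve} is a continuous map $\tau$ from an interval to $\R^d$, and its \emph{sections} are the sets $\tau([a,b])$ with $a<b$. The curve is \emph{measure-preserving} if $\vol\tau([a,b])=b-a$ for all $a<b$. In that case, sections over non-overlapping intervals intersect in a null set. As in~\cite{Hav}, the dilation and the bounding-ball ratio of a measure-preserving curve are
\[
\WL_2(\tau)=\sup_{a<b}\frac{|\tau(a)-\tau(b)|^d}{b-a},\qquad
\WBB_2(\tau)=\sup_{a<b}\frac{\vol(\text{smallest ball containing }\tau([a,b]))}{b-a}.
\]
We define $\WL_\infty$ like $\WL_2$, using the maximum norm. The \emph{excess} of $\tau$ is $\ex(\tau)=2^{-d}\omega_d\WL_2(\tau)$. It is the worst ratio between the volume of a ball with the diameter of a section and the volume of that section. Thus $1\le\ex(\tau)\le\WBB_2(\tau)$.

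\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for all sufficiently large $d$.
\begin{itemize}
\item[(a)] Every measure-preserving curve $\tau$ in $\R^d$ has $\ex(\tau)\ge\exp(d^{1/3}/20)$.
\item[(b)] There is a measure-preserving curve $\tau$ from $\R$ onto $\R^d$ with $\WBB_2(\tau)\le\exp(Cd^{1/3}\ln d)$.
\end{itemize}
\end{theorem}

By Stirling's formula, the least possible H\"older constant $\WL_2^{1/d}$ is therefore $\sqrt{2d/(\pi e)}\,(1+\epsilon_d)$, where $d^{-2/3}/20\le\epsilon_d\le O(d^{-2/3}\ln d)$. The result also has a form that does not mention preservation of measure.

\begin{corollary}\label{cor:holder}
The largest volume of the image of a curve $f:[0,1]\to\R^d$ with $|f(a)-f(b)|\le|a-b|^{1/d}$ for all $a,b$ is $2^{-d}\omega_d\exp(-d^{1/3+o(1)})$.
\end{corollary}

In the maximum norm the volume bound is $\WL_\infty\ge1$, and cubes attain it at any single scale. Nevertheless:

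\begin{theorem}\label{thm:max}
Every measure-preserving curve $\tau$ in $\R^d$ has $\WL_\infty(\tau)\ge\frac12e^{d/178}$.
\end{theorem}

\subsection{Conventions and tools}

From now on $d$ is sufficiently large, and the constants in $O(\cdot)$ are absolute. Cubes are axis-parallel, $B(x,r)$ is a closed ball, and $B(r)=B(0,r)$. We write $G$ for a standard Gaussian vector. Besides textbook inequalities, we use three facts.

\paragraph{The functional Santal\'o inequality}
(\cite{AKM}, in the form of~\cite[Theorem 2]{Leh}.) Let $f,g\ge0$ be Borel functions on $\R^d$ with $f(x)g(y)\le e^{-x\cdot y}$ for all $x,y$. If $f$ has its barycentre at $0$, then $\int f\int g\le(2\pi)^d$.

\paragraph{The local lemma}
(\cite[Chapter 5]{AS}.) Consider finitely many events, each determined by some of a family of independent random variables. Suppose each event has probability at most $p$ and shares variables with at most $\Delta$ other events. If $ep(\Delta+1)\le1$, then with positive probability none of the events occurs.

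\paragraph{Random points on spheres}
Let $x$ be uniform on the sphere of radius $\rho$ in a subspace of dimension at least $d'$, and let $\bar v$ be the projection of a vector $v$ onto that subspace. Comparing moments with those of a Gaussian gives
\begin{equation}\label{eq:sphere}
\E e^{v\cdot x}\le\exp\Big(\frac{\rho^2|\bar v|^2}{2d'}\Big),\qquad\text{and hence}\qquad
\Pr(|v\cdot x|>s)\le2\exp\Big(-\frac{d's^2}{2\rho^2|\bar v|^2}\Big).
\end{equation}

\section{Limits on locality}\label{sec:lower}

\subsection{Large sets of small diameter lie in thin shells}

A set of diameter $2r$ need not fit in a ball of radius $r$. If its volume is large, however, most of it lies close to a sphere of radius $r$.

\begin{lemma}\label{lem:shell}
Let $A$ be a bounded Borel set of diameter at most $2r$. Put $\sigma^2=r^2/d$ and $K=(2\pi e\sigma^2)^{d/2}$, and suppose $\vol A\ge e^{-w}K$. Let $X$ be uniform in $A$. Then there is a point $c$, the \emph{centre} of $A$, such that $y(x)=(|x-c|^2-r^2)/(2\sigma^2)$ satisfies:
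\begin{itemize}
\item[(i)] $\Pr(|y(X)|>2w)\le2e^{-w}$;
\item[(ii)] $\Pr(X\in E\text{ and }y(X)\le2w)\le e^{3w}\Pr(c+\sigma G\in E)$ for every Borel set $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Scale so that $\sigma=1$ and $r^2=d$. Choose $c$ to minimize $\int_Ae^{|x-c|^2/2}dx$, and translate so that $c=0$. Then $f(x)=1_A(x)e^{|x|^2/2-d}$ has its barycentre at $0$. Let $g(x)=f(-x)$.

If $x\in A$ and $-x'\in A$, then $|x+x'|^2\le4d$, and so
\[
f(x)g(x')=e^{(|x|^2+|x'|^2)/2-2d}\le e^{-x\cdot x'}.
\]
The Santal\'o inequality gives $\int f\le(2\pi)^{d/2}$, that is, $\int_Ae^{y}\le K$. Moreover, $e^{-y}/K$ is the density of $G$, so $\int_Ae^{-y}\le K$. Thus $\E e^{\pm y(X)}\le e^w$, and Markov's inequality gives (i). Where $y\le2w$, the density of $X$ is at most $e^w/K\le e^{3w}e^{-y}/K$. This gives (ii).
\end{proof}

\subsection{Too many shells cannot be nested}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
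Assume $\ex(\tau)$ is finite, and put $w=\ln(2\sqrt d\,\ex(\tau))$. Since $\ex(\tau)\ge1$, the number $w$ is large when $d$ is large. A section of volume $V$ has diameter at most $2r$, where $\vol B(r)=\ex(\tau)V$. Stirling's formula gives $K\le2\sqrt d\,\vol B(r)$, so Lemma~\ref{lem:shell} applies to every section with this $w$. It suffices to derive a contradiction from $w\le d^{1/3}/19$.

Let $m=\lceil4w\rceil\le5w$, $M=\lceil e^{600w^2}\rceil$ and $\ell=\ln M\le601w^2$. Take any section. For $j=0,\dots,m$, cut it into $M^j$ sections of equal volume, the sections of \emph{level} $j$. Let $r_j$ and $\sigma_j$ be the parameters of Lemma~\ref{lem:shell} at level $j$, and scale space so that $\sigma_m=1$. Then $r_j^2=de^{2\ell(m-j)/d}$. Since $2\ell m\le6010w^3\le d$, we have
\[
1\le\sigma_j^2\le e,\qquad r_{j-1}^2-r_j^2\ge2\ell .
\]

Almost every point $x$ of the level-$0$ section lies in exactly one section of each level $j$. Let $c_j$ be the centre of that section, and put $z_j=x-c_j$ and $u_j=c_j-c_{j-1}$. Let $\Pi_j$ be the orthogonal projection onto the span of $u_1,\dots,u_j$. It is determined by the section of level $j$. Call $x$ \emph{good} if for all $j$
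\[
\big||z_j|^2-r_j^2\big|\le4w\sigma_j^2\ (\le11w)\qquad\text{and}\qquad|\Pi_jz_j|^2\le24w\sigma_j^2\ (\le66w).
\]
We have $\E e^{|\Pi_jG|^2/4}\le2^{m/2}$. By Lemma~\ref{lem:shell}, the fraction of points that are not good is therefore at most
\[
(m+1)\big(2e^{-w}+e^{3w}2^{m/2}e^{-6w}\big)\le\tfrac12 .
\]
So there is a section $A$ of level $m$ in which at least half of the points are good. On $A$ all $c_j$ and $u_j$ are constant.

Let $u_j'=(\Pi_j-\Pi_{j-1})u_j$. For a good point of $A$, the identity $z_{j-1}=z_j+u_j$ gives
\[
2\ell-22w\le|z_{j-1}|^2-|z_j|^2=|\Pi_jz_{j-1}|^2-|\Pi_jz_j|^2\le66w+\big(|u_j'|+\sqrt{66w}\big)^2 .
\]
As $\ell\ge600w^2$ and $w$ is large, it follows that $|u_j'|\ge24w$.

On the other hand, $|z_{j-1}|^2-|z_j|^2$ equals $2u_j\cdot x$ plus a constant. So on the good points of $A$, the number $u_j\cdot x$ lies in a fixed interval of length $22w$. Let $E$ be the intersection of these $m$ slabs. Given $\Pi_{j-1}G$, the variable $u_j\cdot G$ is normal with standard deviation $|u_j'|$. Hence
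\[
\Pr(c_m+G\in E)\le\Big(\frac{22}{24\sqrt{2\pi}}\Big)^m\le e^{-m}.
\]
Lemma~\ref{lem:shell}(ii) now gives $\frac12\le e^{3w-m}\le e^{-w}$, a contradiction.
\end{proof}

The proof uses only that the sections form nested subdivisions into parts of equal volume and small diameter. The bound therefore also holds for discontinuous traversals.

\subsection{The maximum norm}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $W=\WL_\infty(\tau)<\infty$ and $w=\ln(2W)$. After scaling and translating, some section $A$ has volume $1/W$ and lies in $[0,1]^d$. Cut it into $\lceil(3/2)^d\rceil$ sections of equal volume. Each of these lies in a cube of side $2/3$ and fills at least a fraction $e^{-w}$ of it.

Suppose $X$ is uniform on a set that fills at least a fraction $e^{-w}$ of a cube. Then the relative entropies of its coordinates, with respect to the uniform distributions on the sides, sum to at most $w$. By Pinsker's inequality, the mean of $f(X)=\sum_i\sin(3\pi X_i)$ is within $\sqrt{2wd}$ of the mean of $f$ over the cube.

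The mean of $f$ is $2d/(3\pi)$ over $[0,1]^d$, and it is $0$ over any cube of side $2/3$. The mean over $A$ is the average of the means over its parts. So $2d/(3\pi)\le2\sqrt{2wd}$, which gives $w\ge d/(18\pi^2)\ge d/178$.
\end{proof}

\section{A random curve with round sections}\label{sec:random}

We construct a sum of functions $u_1(t)+u_2(t)+\cdots$, called \emph{steps}. Each step has constant length, and later steps are shorter and change direction faster. During a short time the first $k$ steps are nearly constant, so the shape of the section is governed by the sum of the others. If the steps were mutually orthogonal, that sum would have constant length. But each orthogonality condition makes the curve more concentrated. We show that $O(d^{1/3})$ conditions per step are enough.

\subsection{Parameters and properties}

Put
\[
q=\lceil d^{1/3}\rceil,\quad N=2^q,\quad\lambda=N^{-2/d},\quad\beta=1-\lambda^2,\quad r_k=\lambda^k/100,\quad\rho_k=r_{k-1}\sqrt\beta,\quad\delta=\frac{2000\ln d}{q^2}.
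\]
Then $2/q^2\le\beta\le3/q^2$ and $\rho_k^2=r_{k-1}^2-r_k^2$. Note that $N$ exceeds every fixed power of $d$. Let $n$ be the least integer for which $\Lambda=\lambda^{-n}$ is at least $d^{10}$. Then $\Lambda\le2d^{10}$ and $n=O(q^2\ln d)$.

Time runs over the circle $\R/\Z$. Let $h_0>h_1>\cdots$ be negative integer powers of $N$, to be chosen in Section~\ref{sec:fill}. The multiples of $h_k$ are the \emph{knots} of level $k$, and the intervals between consecutive knots are its \emph{segments}. The ratios $r_k/h_k$ and $\rho_k/h_k$ grow by a factor of at least $\lambda N$ per level. We write
\[
D_{j,m}(t)=\sum_{j<k\le m}u_k(t),\qquad z_j(t)=\sum_{k>j}u_k(t).
\]

\begin{proposition}\label{prop:steps}
There is a number $W_0=\exp(O(q\ln d))$, depending only on $d$, such that for every choice of the $h_k$ there are random steps $u_k:\R/\Z\to\R^d$ with the following properties.
\begin{itemize}
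\item[(P1)] For every outcome, $D_{j,m}$ is Lipschitz with constant $r_m/(10h_m)$.
\item[(P2)] For every outcome and every $t$, we have $|D_{j,m}(t)|\le(1+\delta)r_j$. If $m\ge j+n$, then also $|D_{j,m}(t)|\ge(1-\delta)r_j$.
\item[(P3)] For every $t$, every outcome of $u_1,\dots,u_k$, and every cube $Q$ of side at least $d\,r_{k+2n}$,
\[
\Pr(z_k(t)\in Q\mid u_1,\dots,u_k)\le W_0\vol Q/\vol B(r_k).
\]
\item[(P4)] Given $u_1,\dots,u_{k-1}$, the step $u_k$ is generated from independent \emph{seeds}, one for each knot of level $k$. For $t$ in a segment of level $k$, the conditional law of $(u_k(t),u_{k+1}(t),\dots)$ depends on only the six seeds of level $k$ that are nearest to the segment. The law of the whole sequence of steps is invariant under a time shift by $h_0$.
\end{itemize}
\end{proposition}

The rest of this section proves the proposition.

\subsection{Choosing the steps}

The failure of Pythagoras' theorem for $D_{j,m}$ is measured by
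\[
Y_{j,m}=\frac{|D_{j,m}|^2-(r_j^2-r_m^2)}{r_j^2}.
\]
Let $b_i=40\lambda^{i/2}\sqrt{\ln d}/q$. Define weights by $\alpha_0=1$ and $\alpha_{i+1}=\alpha_i(1-1/n)/(1+b_i^2)$. Since $1-\lambda\ge q^{-2}$, we have $\sum_ib_i^2\le1600\ln d$. Hence $\alpha_i\ge d^{-1600}/4$ for $i\le n$.

We will maintain, for all $t$ and all outcomes,
\begin{equation}\label{eq:pot}
\Phi_m(t):=\sum_{j=\max(0,m-n)}^m\alpha_{m-j}\cosh\big(q^2Y_{j,m}(t)\big)\le2n .
\end{equation}
This holds for $m=0$. It implies
\begin{equation}\label{eq:Y}
\cosh(q^2Y_{j,m})\le d^{1601}\quad\text{and}\quad|Y_{j,m}|\le\delta\qquad\text{whenever }0\le m-j\le n .
\end{equation}

Suppose $u_1,\dots,u_m$ have been defined and \eqref{eq:pot} holds up to $m$. An index $j\ge0$ is \emph{active} if its \emph{age} $i=m-j$ satisfies $0\le i<n$. Divide the active indices into at most $q$ groups, according to the value of $\lceil q\lambda^i\rceil$. The largest index of a group is its \emph{anchor}. If $j$ has age $i$ and anchor $j^*$, then $\lambda^{m-j^*}-\lambda^i\le1/q$, so $r_{j^*}/r_j\ge1-1/(q\lambda^i)$. With \eqref{eq:Y} we get
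\begin{equation}\label{eq:anchor}
|D_{j,j^*}|^2\le r_j^2\Big(\frac2{q\lambda^i}+\delta\Big)\le\frac{3r_j^2}{q\lambda^i}.
\end{equation}
Define the vector
\[
V(t)=\sum_{j\text{ active}}\alpha_{m-j+1}\sinh\big(q^2Y_{j,m}(t)\big)\,\frac{2q^2D_{j,m}(t)}{r_j^2}.
\]
A segment $I$ of level $m+1$, with left endpoint $t_I$, imposes two kinds of conditions on a vector $x$:
\begin{itemize}
\item[(O)] $x$ is orthogonal to $V(t_I)$, and to $D_{j^*,m}(t_I)$ for every anchor $j^*$;
\item[(S)] $|x\cdot D_{j,m}(t_I)|\le12\,r_j^2\lambda^{i/2}\sqrt{\ln d}/q^3$ for every active $j$, where $i=m-j$.
\end{itemize}

We first give values to the even knots of level $m+1$, independently of each other. Each value is uniform among the vectors of length $\rho_{m+1}$ that satisfy (O) for both adjacent segments, conditioned on satisfying (S) for both. We then do the same for the odd knots, requiring in addition orthogonality to the values at the two neighbouring knots. On a segment whose ends have the values $x$ and $x'$, we put
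\[
u_{m+1}(t_I+\theta h_{m+1})=x\cos(\pi\theta/2)+x'\sin(\pi\theta/2),\qquad0\le\theta\le1 .
\]

The conditioning on (S) is mild. Each value is drawn in a subspace of dimension at least $d':=d-3q\ge q^3/2$. By (O), the vectors $D_{j,m}(t_I)$ and $D_{j,j^*}(t_I)$ have the same projection onto that subspace. By \eqref{eq:anchor},
\[
\rho_{m+1}^2|D_{j,j^*}|^2/d'\le18\lambda^ir_j^4/q^6 .
\]
So by \eqref{eq:sphere}, each inequality in (S) fails with probability at most $2d^{-4}$. All of them hold with probability at least $1-1/d$. We apply \eqref{eq:sphere} first to the odd end of a segment and then to the even end. This gives, for every $t$ and $v$,
\begin{equation}\label{eq:mgf}
\E\big[e^{v\cdot u_{m+1}(t)}\mid u_1,\dots,u_m\big]\le(1+2/d)^2\exp\Big(\frac{\rho_{m+1}^2|v|^2}{2d'}\Big).
\end{equation}

Since $x\perp x'$, we have $|u_{m+1}(t)|=\rho_{m+1}$ for all $t$. The step is Lipschitz with constant $2\rho_{m+1}/h_{m+1}$, and summing a geometric series gives (P1).

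The value $u_{m+1}(t)$ depends on the earlier steps only at times within $3h_{m+1}$ of $t$, and $\sum_{m\ge k}3h_{m+1}<h_k$. So for $t$ in a segment of level $k$, the law in (P4) involves $u_k$ only on that segment and its two neighbours. This means four knots, and hence six seeds. The shift invariance is clear from the construction, because $h_0/h_k$ is even for $k\ge1$. This proves (P4).

\subsection{The sums stay in thin shells}

We now verify \eqref{eq:pot} for $m+1$. Let $t\in I$ and $u=u_{m+1}(t)$. Then $u$ satisfies (O) for $I$, and it satisfies (S) up to a factor $\sqrt2$. By (P1), we have $|D_{j,m}(t)-D_{j,m}(t_I)|\le r_m/N$. So for an active $j$ of age $i$, the number
\[
\xi_j:=q^2\big(Y_{j,m+1}(t)-Y_{j,m}(t)\big)=2q^2D_{j,m}(t)\cdot u/r_j^2
\]
satisfies $|\xi_j|\le b_i\le1$. For $|\xi|\le1$ we have $\cosh(y+\xi)\le(1+\xi^2)\cosh y+\xi\sinh y$. By the choice of the weights, it follows that
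\[
\Phi_{m+1}(t)\le1+(1-1/n)\Phi_m(t)+V(t)\cdot u .
\]
Here $V(t_I)\cdot u=0$. Between $t_I$ and $t$, each $Y_{j,m}$ changes by at most $4/N$. By \eqref{eq:Y}, we get $|(V(t)-V(t_I))\cdot u|\le d^{O(1)}/N\le1$. Hence $\Phi_{m+1}(t)\le2+(1-1/n)2n=2n$, as required.

By \eqref{eq:Y}, we have $|D_{j,m}|\le(1+\delta/2)r_j$ for $m\le j+n$. Also $|D_{j,j+n}|^2\ge(1-\Lambda^{-2}-\delta)r_j^2$. Cutting a longer sum into pieces of $n$ steps shows that the steps after $j+n$ contribute at most $2r_j/\Lambda$. Since $1/\Lambda$ is much smaller than $\delta$, this proves (P2).

\subsection{The sums are spread out}

Fix $t$ and $u_1,\dots,u_k$, and let $k'=k+2n$. For a point $x$ and $m\ge k$, put
\[
\Psi_m=\exp\big(-\gamma\,|x-D_{k,m}(t)|^2/r_m^2\big),\qquad\gamma=\lambda^2d'/2 .
\]
Let $z=x-D_{k,m}(t)$ and $a=\gamma/r_{m+1}^2=d'/(2r_m^2)$. Expand $|z-u_{m+1}(t)|^2$ and apply \eqref{eq:mgf} with $v=2az$. This gives
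\[
\E[\Psi_{m+1}\mid u_1,\dots,u_m]\le(1+2/d)^2\,e^{-a\rho_{m+1}^2-a(1-\beta)|z|^2}=(1+2/d)^2\,e^{-d'\beta/2}\,\Psi_m .
\]
Since $\lambda^d=(1-\beta)^{d/2}$, we have
\[
e^{-d'\beta/2}\le\lambda^d\exp\big(3q\beta/2+d\beta^2/2\big)=\lambda^de^{O(1/q)}.
\]
Multiplying over $2n$ levels and using Markov's inequality, we obtain
\[
\Pr\big(|D_{k,k'}(t)-x|\le r_{k'}\big)\le e^\gamma\,\E\Psi_{k'}\le e^{O(q\ln d)}\,(r_{k'}/r_k)^d\exp\big(\gamma(1-|x|^2/r_k^2)\big).
\]
By the lower bound in (P2), the probability on the left is zero unless $|x|\ge(1-2\delta)r_k$. In that case the last factor is at most $e^{2d\delta}=e^{O(q\ln d)}$. So the probability is at most $e^{O(q\ln d)}(r_{k'}/r_k)^d$ for every $x$.

Let $Q^+$ be the cube $Q$ extended by $3r_{k'}$ on all sides, so that $\vol Q^+\le e^6\vol Q$. If $z_k(t)\in Q$, then $B(D_{k,k'}(t),r_{k'})\subseteq Q^+$. Therefore
\[
\Pr(z_k(t)\in Q)\,\vol B(r_{k'})\le\int_{Q^+}\Pr\big(|D_{k,k'}(t)-x|\le r_{k'}\big)\,dx\le e^{O(q\ln d)}\,(r_{k'}/r_k)^d\vol Q .
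\]
This proves (P3), and completes the proof of Proposition~\ref{prop:steps}.

\section{Making the curve fill space}\label{sec:fill}

If we simply sampled the steps, the density of the curve would fluctuate a little at every scale. Nothing would stop these fluctuations from accumulating until the image had volume zero. We therefore choose the steps in stages of $n$ levels. In each stage we also apply a small deformation of space, which cancels the fluctuation left by the previous stage.

\begin{proposition}\label{prop:fill}
There are a number $W=\exp(O(q\ln d))$ and a closed curve $\Gamma:\R/\Z\to\R^d$ with the following properties. The image of $\Gamma$ has volume at least $1/2$. For every sufficiently short interval $I$, the section $\Gamma(I)$ lies in a ball of volume $W|I|$.
\end{proposition}

\subsection{The invariants}

We will choose $h_0\le\vol B(r_0)/(NW_0)$ very small. Let $h_{k+1}$ be the largest power of $N$ that is at most both $h_k/N$ and $\vol B(r_{k+1})/(NW_0)$. The volume of $B(r_k)$ drops by a factor $N^2$ per level, so from some level on the second bound is the binding one. Thus
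\begin{equation}\label{eq:mesh}
\frac{h_kW_0}{\vol B(r_k)}\le\frac1N\ \text{ for all }k,\qquad
\frac{h_kW_0}{\vol B(r_k)}\ge\frac1{N^2}\ \text{ and }\ h_{k+1}=\frac{h_k}{N^2}\ \text{ for all large }k .
\end{equation}

Put $R_s=r_0\Lambda^{-s}$ for $s\ge-1$, so that $R_s=r_{sn}$ for $s\ge0$. Put $\eta_s=R_s/d^3$ and $\varepsilon=d^{-20}$. In this section, laws and densities are taken on the torus $\R^d/\Z^d$. Let $H_a$ denote convolution with the Gaussian whose covariance is $a$ times the identity.

At \emph{stage} $s$ we have fixed an outcome of $u_1,\dots,u_{sn}$ and a closed curve $\Gamma_s$. The later steps are still random. Let $t$ be a uniformly random time, and put
\[
X_s=\Gamma_s(t)+z_{sn}(t).
\]
Let $U,U'$ be independent uniform points of the cube of side $\eta_s$ centred at $0$. Let $g_s$ be the density of $X_s+U+U'$. We maintain three invariants.
\begin{itemize}
\item[(I1)] For every cube $Q$ of side $\eta_s$, the ratio $\Pr(X_s\in Q)/\vol Q$ is within $\varepsilon$ of $1$. Equivalently, the density of $X_s+U$ is within $\varepsilon$ of $1$.
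\item[(I2)] $H_{(dR_{s-1})^2}(g_s-1)=\dv F$ for a smooth periodic vector field $F$ with $|F|\le20R_{s-1}$.
\item[(I3)] $\Gamma_s$ is Lipschitz with constant $R_s/h_{sn}$.
\end{itemize}
The following lemma is our source of fields $F$.

\begin{lemma}\label{lem:couple}
Let $X,X'$ be random points with $|X-X'|\le\Delta$, where $X$ has density at most $2$. Let $a\ge2\Delta\sqrt d$. Then $H_{a^2}$, applied to the law of $X'$ minus the law of $X$, gives $\dv F$ for a smooth periodic field with $|F|\le4\Delta$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the density of $aG$. Take the periodization of
\[
F(x)=-\E\int_0^1(X'-X)\,\varphi\big(x-X-\theta(X'-X)\big)\,d\theta .
\]
It has the required divergence. For $|\xi|\le\Delta$ we have $\varphi(y-\xi)\le\varphi(y)e^{\Delta|y|/a^2}$. The right-hand side has integral $\E e^{\Delta|G|/a}\le\exp(\Delta\sqrt d/a+\Delta^2/(2a^2))\le2$. Hence $|F|\le\Delta\cdot2\cdot2$.
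\end{proof}

\paragraph{Stage zero}
Let $\zeta_0=\varepsilon\eta_0/(20d)$. Let $\Gamma_0$ run forwards and then backwards along a fine polygonal approximation of a Hilbert curve in $[0,1]^d$. Choose it so fine that $\Gamma_0(t)$ can be coupled, within distance $\zeta_0$, to a uniform point of the cube. Then choose $h_0$ so small that $h_0$ times the Lipschitz constant of $\Gamma_0$ is at most $\zeta_0$. This gives (I3).

Let $t'$ be a fresh uniform time in the level-$0$ segment that contains $t$. By the shift invariance in (P4), $t'$ is independent of $z_0(t)$. Also $|\Gamma_0(t)-\Gamma_0(t')|\le\zeta_0$. So $X_0$ is within distance $2\zeta_0$ of a point that is uniform on the torus. This gives (I1), and Lemma~\ref{lem:couple} gives (I2).

\subsection{Cancelling the fluctuation}

Assume the invariants at stage $s$, and write $g=g_s$. By (I1),
\begin{equation}\label{eq:g}
|g-1|\le\varepsilon,\qquad|\partial_ig|\le2\varepsilon/\eta_s .
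\end{equation}

\begin{lemma}\label{lem:field}
There is a periodic $C^1$ vector field $v$ with $\dv v=g-1$, $|v|\le21R_{s-1}$ and $\|Dv\|\le d^2\varepsilon$.
\end{lemma}

\begin{proof}
Let $R=R_{s-1}$, $a=R/\varepsilon$ and $f=g-1$. With $F$ from (I2), put
\[
v=-\tfrac12\int_0^{a^2}\nabla H_bf\,db+H_{a^2-d^2R^2}F .
\]
By the heat equation, $\dv v=(f-H_{a^2}f)+H_{a^2}f=f$.

For a bounded function $\phi$, the directional derivatives of $H_b\phi$ are at most $\|\phi\|_\infty/\sqrt b$. Its second partial derivatives are at most $2\|\phi\|_\infty/b$. Hence $|v|\le\varepsilon a+20R=21R$.

By \eqref{eq:g}, we have $|\partial_i\partial_jH_bf|\le2\varepsilon\min\{1/(\eta_s\sqrt b),1/b\}$. Since $a/\eta_s=d^{O(1)}$, the integral of this bound over $[0,a^2]$ is $O(\varepsilon\ln d)$. The second term of $v$ has derivatives $O(R/a)=O(\varepsilon)$. So each entry of $Dv$ is $O(\varepsilon\ln d)$, and the bound on the operator norm follows.
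\end{proof}

The map $T=T_s=\mathrm{id}+v$ is a diffeomorphism of $\R^d$ that commutes with integer translations. Its Jacobian is
\begin{equation}\label{eq:det}
\det DT=1+\dv v+O(d^2\|Dv\|^2)=g+O(d^6\varepsilon^2).
\end{equation}

To supply the smoothing by $U+U'$ we use a random function $J_s$, the \emph{jitter}, independent of the steps. Give each knot of level $sn$ an independent uniform point of $\R/\Z$. Between consecutive knots, let $\Theta(t)$ move forwards at constant speed from one point to the next, by less than a full turn. Then $\Theta(t)$ is uniform for each $t$. So $\eta_s(2\operatorname{dist}(\Theta(t),\Z)-\frac12)$ is uniform on $[-\eta_s/2,\eta_s/2]$.

Let each coordinate of $J_s$ be a sum of two such functions, all $2d$ of them independent. Then $J_s(t)$ has the law of $U+U'$ for each $t$. Moreover $|J_s|\le R_s/d^2$, and $J_s$ is Lipschitz with constant $R_s/h_{sn}$. We define
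\[
\Gamma_{s+1}=T\circ\big(\Gamma_s+J_s+D_{sn,(s+1)n}\big).
\]
For every outcome, (I3) at stage $s+1$ follows from (I3) at stage $s$, from (P1), and from the growth of $r_k/h_k$.

\begin{lemma}\label{lem:mean}
While $J_s$ and the steps after $u_{sn}$ are still random, the point $X'=\Gamma_{s+1}(t)+z_{(s+1)n}(t)$ has density within $\varepsilon/4$ of $1$.
\end{lemma}

\begin{proof}
Write $z=z_{(s+1)n}(t)$, so that $|z|\le2R_{s+1}$ and $X'=T(X_s-z+J_s(t))+z$. Let $\kappa$ be the density of $U+U'$. Fix a point $x$, and put $y=T^{-1}(x)$ and $y'=T^{-1}(x-z)$. Then $y'=y-z+\xi$ with $|\xi|\le\Delta:=4d^2\varepsilon R_{s+1}$. The variable $J_s(t)$ is independent of $(X_s,z)$. So the density of $X'$ at $x$ is
\[
\E\big[\kappa(y-X_s+\xi)/\det DT(y')\big].
\]
By \eqref{eq:g} and \eqref{eq:det}, the denominator is $g(y)+O(d^4\varepsilon/\Lambda+d^6\varepsilon^2)$.

For the numerator, note that $\E\,\kappa(y-X_s)=g(y)$. Let $S$ be the set of points within distance $\Delta$ of the boundary of the cube from which $U'$ is drawn. Its volume is $O(d\Delta\eta_s^{d-1})$. By (I1),
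\[
\E\,\big|\kappa(y-X_s+\xi)-\kappa(y-X_s)\big|\le\eta_s^{-d}\Pr(y-X_s-U\in S)=O(d\Delta/\eta_s)=O(d^6\varepsilon/\Lambda).
\]
So the density is $1+O(\varepsilon/d)$.
\end{proof}

\subsection{Choosing a good outcome}

\begin{lemma}\label{lem:select}
Some outcome of $J_s$ and $u_{sn+1},\dots,u_{(s+1)n}$ satisfies (I1) at stage $s+1$.
\end{lemma}

\begin{proof}
Write $\eta=\eta_{s+1}$ and $\zeta=\varepsilon\eta/(20d)$. Take a grid on the torus with spacing between $\zeta/2$ and $\zeta$. The \emph{test cubes} are the cubes of side $\eta-\zeta$ or $\eta+\zeta$ that are centred at grid points. Every cube of side $\eta$ contains one test cube and is contained in another. Their volumes are within a factor $1\pm\varepsilon/10$ of $\eta^d$.

Let $p(Q)$ be the probability that $X'\in Q$, given the choices made so far. It suffices to end with $|p(Q)/\vol Q-1|\le\varepsilon/2$ for all test cubes $Q$. By Lemma~\ref{lem:mean}, we start with $\varepsilon/4$ in place of $\varepsilon/2$.

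We proceed in $n+1$ rounds, numbered $k=sn,\dots,(s+1)n$. Round $sn$ chooses the jitter, whose seeds are its random points at the knots. Each later round $k$ chooses $u_k$. We show that in each round the seeds can be chosen so that no $p(Q)$ changes by more than $\varepsilon\eta^d/(5(n+1))$. This will prove the lemma.

The new value of $p(Q)$ is a function of the seeds of the round. Its mean is the old value, which is at most $2\eta^d$. Write the new value as $\sum_Ip_I(Q)$, where $I$ ranges over the segments of level $k$ and $p_I(Q)$ is the contribution of the times $t\in I$.

\emph{Each term is small.} After round $k$, for a fixed $t$, we have $X'=T(c+D_{k,(s+1)n}(t))+z$. Here $c$ is known and $z=z_{(s+1)n}(t)$. Suppose $X'\in Q$, and let $x$ be the centre of $Q$. Then $c+D_{k,(s+1)n}(t)=T^{-1}(X'-z)$, and $|X'-z-x|\le3R_{s+1}$. So
\[
c+z_k(t)=T^{-1}(x)+(X'-x)+\xi,\qquad|\xi|\le6d^2\varepsilon R_{s+1}=6d^5\varepsilon\eta .
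\]
Thus $z_k(t)$ lies in a known cube of side $(1+1/d)\eta$, modulo $\Z^d$. Only one translate of that cube can be reached, because $|z_k(t)|\le1/50$. The side is at least $d\,r_{k+2n}$. So (P3) and \eqref{eq:mesh} give $0\le p_I(Q)\le3\eta^d/N$.

\emph{The sum is concentrated.} By (P4), each term depends on at most six consecutive seeds. So the terms fall into eight classes, each consisting of independent variables. Apply Bernstein's inequality to each class. The probability that $p(Q)$ changes by more than the permitted amount is then at most $\exp(-N/d^{O(1)})$.

\emph{The dependence is local.} We always have $|X'-T(\Gamma_s(t))|\le2R_s$. So $p_I(Q)$ vanishes identically unless $T(\Gamma_s(I))$ comes within $2R_s$ of $Q$. By (I3), two test cubes can depend on a common seed only if they are within distance $O(R_s)$ on the torus. Each test cube has at most $(O(R_s/\zeta))^d=d^{O(d)}$ such neighbours.

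Since $N$ exceeds every fixed power of $d$, the local lemma applies and yields the required seeds.
\end{proof}

Fix such an outcome. It remains to check (I2) at stage $s+1$. Let $X$ be a sample of $X_s+U+U'$ as defined at stage $s$, and let $g^T\le2$ be the density of $T(X)$. Using the same time $t$, draw a sample of the variable whose density is $g_{s+1}$. This sample and $T(X)$ are both within $2R_s$ of $T(\Gamma_s(t))$. By Lemma~\ref{lem:couple},
\[
H_{(dR_s)^2}(g_{s+1}-g^T)=\dv F_1,\qquad|F_1|\le16R_s .
\]

Next, let $T^\theta=\mathrm{id}+\theta v$. Let $\mu_\theta$ be the image of the vector measure $g(y)v(y)\,dy$ under $T^\theta$. Its density at $T^\theta(y)$ is $g(y)v(y)/\det DT^\theta(y)$. In the sense of distributions, $g^T-g=-\dv\int_0^1\mu_\theta\,d\theta$. Since $g-1=\dv v$, we obtain $g^T-1=\dv F_2$ with
\[
F_2=\int_0^1(v-\mu_\theta)\,d\theta,\qquad|F_2|\le O(d^3\varepsilon)\sup|v|=O(d^3\varepsilon\Lambda)R_s\le R_s .
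\]
So (I2) holds with $F=F_1+H_{(dR_s)^2}F_2$. This completes the induction.

\subsection{The limit curve}

\begin{proof}[Proof of Proposition~\ref{prop:fill}]
We have $|\Gamma_{s+1}-\Gamma_s|\le2R_s+21R_{s-1}$. So the curves $\Gamma_s$ converge uniformly to a curve $\Gamma$, and $|\Gamma-\Gamma_s|\le23R_{s-1}$. The law of $\Gamma(t)$ on the torus is the weak limit of the laws of $X_s+U$. By (I1) it has density at most $2$. Hence the image of $\Gamma$ has volume at least $1/2$.

Let $I$ be an interval of length at most $h_{k+1}$, and choose $s$ with $sn\le k<(s+1)n$. We write $\approx$ for equality on $I$ up to an error $O(r_k/d)$. We use three observations.
\begin{itemize}
\item The function $\Gamma_s+J_s+D_{sn,k}$ is Lipschitz with constant $3r_k/h_k$. So $\Gamma_s+J_s+D_{sn,k}\approx p$ for a constant $p$.
\item For $s'>s$ we have $J_{s'}\approx0$.
\item For every $s'$, every point $p'$ and all $|y|\le3r_k$, we have $T_{s'}(p'+y)\approx T_{s'}(p')+y$.
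\end{itemize}
Applying the definition of the next stage three times, we find
\[
\Gamma_{s+3}\approx T_{s+2}(T_{s+1}(T_s(p)))+D_{k,(s+3)n}.
\]
Moreover $\Gamma\approx\Gamma_{s+3}$, because $R_{s+2}\le r_k/\Lambda$. By (P2), the section $\Gamma(I)$ lies in a ball of radius $(1+2\delta)r_k$.

If $I$ is sufficiently short, we can choose a large $k$ with $h_{k+2}<|I|\le h_{k+1}$. By \eqref{eq:mesh}, the ball then has volume at most $e^{2d\delta}N^6W_0|I|$. This is $\exp(O(q\ln d))\,|I|$.
\end{proof}

\section{Removing the overlap}\label{sec:overlap}

The curve $\Gamma$ may cover points several times. We now show that a curve which fills as much volume as possible cannot do this on a set of positive measure.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Call a curve $f$ \emph{admissible} if each section $f([a,b])$ lies in a ball of volume $b-a$. This property is preserved by translations, by the rescalings $t\mapsto h^{-1/d}f(a+ht)$, and by locally uniform limits. Admissible curves are equicontinuous.

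Let $\varrho$ be the supremum of $\vol f([0,1])$ over all admissible curves. By rescaling, every admissible curve satisfies $\vol f([a,b])\le\varrho\,(b-a)$. Cut the domain of $\Gamma$ into short equal intervals. One of them, $I$, has $\vol\Gamma(I)\ge|I|/2$. Slowing $\Gamma|_I$ down by a factor $W$ makes it admissible. Hence $\varrho\ge1/(2W)$.

\emph{A curve without overlap.} The volume of a section is upper semicontinuous under uniform limits. By the Arzel\`a--Ascoli theorem, some admissible $f$ has $\vol f([0,1])=\varrho$. Volume is subadditive, so this curve has $\vol f([a,b])=\varrho\,(b-a)$ for all $0\le a<b\le1$. Call an admissible curve \emph{tight} if all its sections satisfy this equality. By upper semicontinuity, limits of tight curves are tight. Zooming in at time $1/2$ and passing to a limit, we obtain a tight curve $f$ defined on all of $\R$.

\emph{A curve onto $\R^d$.} If tight curves converge uniformly on $[0,1]$, then their images converge in the Hausdorff metric and have the same volume as the limit. So the indicator functions of the images converge in $L^1$. The indicator functions of the images of all tight curves on $[0,1]$ that start at $0$ therefore form a compact subset of $L^1$. On such a set, translation is uniformly continuous.

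By rescaling, it follows that for each $i\ge1$ there is an $L_i$ with this property: if $A$ is a section of $f$ of duration $L_i$ and $x$ is uniform in $A$, then
\[
\E\vol\big(B(x,i)\setminus A\big)=\int_{B(i)}\frac{\vol((A+y)\setminus A)}{\vol A}\,dy\le4^{-i}.
\]
Any larger duration works too, so we may assume that each $L_i$ is a multiple of the previous one.

Let $x$ be uniform in $f([0,L_m])$. For $i\le m$, cut $[0,L_m]$ into intervals of length $L_i$. Almost surely, exactly one of the corresponding sections contains $x$; call it $A_i$. Then
\[
\E\sum_{i\le m}2^i\vol\big(B(x,i)\setminus A_i\big)<1 .
\]
So there is a time $t_m$ such that, for all $i\le m$,
\[
\vol\big(B(f(t_m),i)\setminus f([t_m-L_i,\,t_m+L_i])\big)\le2^{-i}.
\]
Let $f_\infty$ be a subsequential limit of the curves $t\mapsto f(t_m+t)-f(t_m)$. It is tight. By upper semicontinuity, $\vol(B(i)\setminus f_\infty(\R))\le2^{-i}$ for all $i$. So its image has full measure.

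The image is also closed. Indeed, a bounded set can meet only finitely many of the sections $f_\infty([j,j+1])$, $j\in\Z$, since these have bounded diameter, equal positive volume and null intersections. Thus $f_\infty$ is onto.

Finally, $\tau(t)=f_\infty(t/\varrho)$ is measure-preserving, and $\WBB_2(\tau)\le1/\varrho\le2W=\exp(O(d^{1/3}\ln d))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
Let $\varrho$ now be the supremum of the volumes in the corollary. The argument under ``A curve without overlap'' applies verbatim to this class of curves. It shows that $\varrho$ is attained, and that some measure-preserving curve has $\WL_2\le1/\varrho$. Conversely, a rescaled section of any measure-preserving curve $\tau$ shows that $\varrho\ge1/\WL_2(\tau)$. So $1/\varrho$ is the least possible dilation, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Evaluation and outlook}\label{sec:outlook}

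In the Euclidean metric, the exponential loss of the familiar curves can be avoided, but the efficiency of a single covering by balls cannot be reached. Being efficient at all scales at once costs a factor $\exp(d^{1/3+o(1)})$. Continuity and the absence of overlap do not change this exponent, since the lower bound needs only nested subdivisions and the upper bound is attained by a measure-preserving curve. In the maximum norm the cost is exponential, although cubes tile space perfectly.

Our bounds on the logarithm of the excess differ by a factor $\ln d$. We expect that the lower bound has the right order. The logarithm enters the construction twice, in the thickness $\delta$ of the shells and in the number $n$ of levels over which the density is estimated. Both would have to be improved.

The construction is an existence proof with very large constants. It says nothing about two or three dimensions, and it gives no efficient way to compare two points along the curve. Can a self-similar curve, or one with a fast comparison algorithm, have subexponential excess? What is the optimal excess in the $L_1$-metric, and what is the optimal exponential rate in the maximum norm? Finally, Haverkort~\cite{Hav} conjectured that the Euclidean diameter ratio and bounding-ball ratio of a space-filling curve agree. Theorem~\ref{thm:main} shows that their optimal values, suitably normalized, are both $\exp(d^{1/3+o(1)})$, but it does not decide whether they are equal.

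\end{document}
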